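\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ON}{\mathrm{O'N}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Locally 3-arc-transitive graphs arising\\ from primitive actions}
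\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite vertex-primitive and vertex-biprimitive $3$-arc-transitive graphs of valency at least $8$. The vertex-primitive ones are the odd graphs, a graph of valency $10$ for the O'Nan group and a graph of valency $14$ for the Monster. We also prove that in a vertex-primitive $2$-arc-transitive graph of valency at least $32$, other than an odd graph, each vertex stabiliser is faithful on the neighbourhood. Finally, without assuming vertex-transitivity, we determine all locally $(G,3)$-arc-transitive graphs of sufficiently large valencies for which $G$ is primitive on both orbits of vertices.
\end{abstract}

\section{Introduction}

All graphs and groups in this paper are finite. A walk of length $s$ in a graph $\Gamma$ is an \emph{$s$-arc} if it never uses the same edge twice in succession. Given $G\le\Aut(\Gamma)$, the graph is \emph{$(G,s)$-arc-transitive} if its $s$-arcs form a single $G$-orbit. It is \emph{locally $(G,s)$-arc-transitive} if any two $s$-arcs with the same first vertex lie in the same orbit. We omit $G$ when it is the full automorphism group. Once all valencies are at least three, $s$ is bounded. Tutte \cite{tutte} obtained $s\le5$ for cubic $s$-arc-transitive graphs, Weiss \cite{weiss8} obtained $s\le7$ for arbitrary valency, and van Bon and Stellmacher \cite{vbs} obtained $s\le9$ in the local setting.

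Normal quotients reduce the study of these graphs to quasiprimitive actions, by work of Praeger \cite{praeger93} and of Giudici, Li and Praeger \cite{glp}. Quasiprimitive examples are very plentiful, because their vertex stabilisers need not be maximal subgroups. There are two situations in which one can hope for a complete list:
\begin{itemize}
\item the \emph{vertex-primitive} case, where $G$ is primitive on the vertices;
\item the \emph{biprimitive} case, where $\Gamma$ is bipartite and the subgroup fixing the two halves is primitive on each.
\end{itemize}
Praeger \cite{praeger88} showed that a primitive group with a $2$-transitive subconstituent is almost simple or has a regular socle. Giudici and Swartz \cite{gs} showed that a locally $2$-arc-transitive group with product action type on both halves is primitive on neither. Li \cite{li01} classified the vertex-primitive and biprimitive $s$-arc-transitive graphs with $s\ge4$; see \cite{five} for a correction in valency $5$. For smaller $s$, the vertex-primitive graphs are known when the valency is at most $5$ \cite{wong,llm,five} and when the action on $2$-arcs is regular \cite{flw}. Edge-primitive graphs are studied in \cite{lz,lu,gk}.

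Our purpose is to carry the classification down to $s=3$. We prove three results.
\begin{itemize}
\item A vertex-primitive $3$-arc-transitive graph of valency at least $8$ is an odd graph, a graph of valency $10$ for the O'Nan group, or Li's graph of valency $14$ for the Monster (Corollary \ref{cor:prim}). The biprimitive ones are their standard double covers, the complete bipartite graphs, and four families coming from buildings (Theorem \ref{thm:vt}).
\item In a vertex-primitive $2$-arc-transitive graph of valency at least $32$ that is not an odd graph, the stabiliser of a vertex acts faithfully on its neighbours (Corollary \ref{cor:prim}). The number $32$ is best possible.
\item A biprimitive locally $3$-arc-transitive graph whose valencies both exceed an absolute constant is complete bipartite, or is an incidence graph of subsets, of two adjacent types in a building, or of points and hyperbolic lines (Theorem \ref{thm:local}).
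\end{itemize}
As in \cite{li01}, we compare the local structure of the graph with the known maximal subgroups of almost simple groups, so the proofs depend on the classification of finite simple groups. We do not treat valencies $6$ and $7$, and we do not compute the constant in the third result.

\section{AS type}\label{sec:AS}

Let $\Gamma$ be a connected locally $(G,2)$-arc-transitive graph that is not complete bipartite. Suppose that $G$ has two orbits $\Omega_1,\Omega_2$ on vertices and is primitive on each. Fix an edge $\{\alpha,\beta\}$ with $\alpha\in\Omega_1$, and let $k$ and $l$ be the valencies of $\alpha$ and $\beta$. Put $L=G_\alpha$, $R=G_\beta$ and $B=L\cap R$. Let $K$ and $K'$ be the kernels of $L$ on $\Gamma(\alpha)$ and of $R$ on $\Gamma(\beta)$. The groups $P=L/K$ and $P'=R/K'$ are $2$-transitive, with point stabilisers $P_0=B/K$ and $P_0'=B/K'$. By connectivity,
\begin{equation}\label{eq:core}
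\text{no nontrivial subgroup is normal in both $L$ and $R$.}
\end{equation}
Put $\Delta=\Gamma(\alpha)\setminus\{\beta\}$ and $\Delta'=\Gamma(\beta)\setminus\{\alpha\}$. Then $\Gamma$ is locally $(G,3)$-arc-transitive if and only if $B$ is transitive on $\Delta\times\Delta'$. In that case $(k-1)(l-1)$ divides $|B|$, and $\Gamma$ has no $4$-cycles since it is not complete bipartite.

\emph{Except in Section \ref{sec:con} we keep this notation, and we assume that $k,l\ge8$ and that either $K\ne1$ or $\Gamma$ is locally $(G,3)$-arc-transitive.} We use the names HA, TW, AS, SD and PA for types of primitive groups as in \cite{glp,gs}.

\begin{thm}\label{thm:AS}
The group $G$ is almost simple, and its socle $T$ is transitive on edges. In particular, $G=TB$.
\end{thm}
\begin{proof}
A nontrivial normal subgroup fixing one orbit pointwise would be transitive on the other, making $\Gamma$ complete bipartite. So both actions are faithful. By \cite{glp}, either they have a common type HA, TW, AS or PA, or their types are SD and PA. The common type PA is excluded by \cite[Corollary 2.2]{gs}. Let $N=\soc(G)$.

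For types HA and TW the group $N$ is regular on both orbits. If $S=\{n\in N\mid \beta^n\in\Gamma(\alpha)\}$, then $\Gamma(\beta)=\{\alpha^{n^{-1}}\mid n\in S\}$, and $B$ acts on both neighbourhoods as it acts on $S$ by conjugation. Hence $B$ is intransitive on $\Delta\times\Delta'$, and $K=K'$ is trivial by \eqref{eq:core}. This contradicts our assumption.

Suppose that the types are SD on $\Omega_1$ and PA on $\Omega_2$, and let $T_1,\dots,T_m$ be the simple factors of $N$. The groups $(T_i)_\beta$ are nontrivial, commute pairwise, are subnormal in $R$ and are semiregular on $\Omega_1$. So $P'$ is not almost simple, and is therefore affine, say in characteristic $r$. A semiregular subnormal subgroup of $P'$ is an $r$-group, and so lies in the socle. Thus $(T_1)_\beta$ is an abelian $r$-group. It is self-normalising in $T_1$ because $R$ is maximal, which contradicts Burnside's transfer theorem.

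So $G$ is almost simple and $T_\alpha\ne1$. By \eqref{eq:core} we cannot have both $T_\alpha\le K$ and $T_\beta\le K'$. One of $T_\alpha,T_\beta$ is therefore transitive on the corresponding neighbourhood, and $T$ is transitive on edges.
\end{proof}

By the classification of $2$-transitive groups \cite[Tables 7.3 and 7.4]{cameron}, each of $P$ and $P'$ is of one of three kinds. We state them for $P$ and write $S=\soc(P)$.
\begin{itemize}
\item[(T1)] $P$ is affine in characteristic $r$. Then $P_0$ is a primitive linear group, so $O_r(P_0)=1$ and the abelian normal subgroups of $P_0$ are cyclic.
\item[(T2)] $S$ is $\PSL(n,q_0)$, $\PSU(3,q_0)$, $\Sz(q_0)$ or ${}^2G_2(q_0)'$ in its natural action, with $q_0$ a power of a prime $r$. Then $F^*(P_0)$ is an $r$-group, and $S\cap P_0$ has trivial centraliser in $P_0$.
\item[(T3)] $P_0$ is almost simple with socle $S_0$, and $(S,S_0)$ is $(A_k,A_{k-1})$, $(\Sp(2m,2),\Omega^\pm(2m,2))$ with $m\ge3$, $(\PSL(2,11),A_5)$, $(A_7,\PSL(2,7))$, $(\M_{11},A_6)$, $(\M_{11},\PSL(2,11))$, $(\M_{12},\M_{11})$, $(\M_{22},\PSL(3,4))$, $(\M_{23},\M_{22})$, $(\M_{24},\M_{23})$, $(\mathrm{HS},\PSU(3,5))$ or $(\mathrm{Co}_3,\mathrm{McL})$.
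\end{itemize}

When $T$ has several names we fix one. In doing so we treat $A_5$, $A_6$, $G_2(2)'$ and ${}^2G_2(3)'$ as linear or unitary groups, and the Tits group as sporadic. If $T$ is of Lie type, then it is defined over $\mathrm{GF}(q)$ with $q=p^f$, and a core-free maximal subgroup $H$ of $G$ is \emph{parabolic} if $H\cap T$ is a parabolic subgroup of $T$. By the Borel--Tits theorem, $O_p(H\cap T)=1$ otherwise. For other $T$ all maximal subgroups are called nonparabolic. The next lemma gathers what we need from the lists of maximal subgroups. As usual, $E(H)$ is the product of the components of $H$.

\begin{lem}\label{lem:max}
Let $H$ be a nonparabolic core-free maximal subgroup of $G$, and let $H_0=H\cap T$.
\begin{enumerate}
\item[(a)] Suppose that $T$ is not sporadic and that $H$ has a normal component. Then $H/E(H)$ is soluble. If also $T$ is alternating and $F^*(H_0)$ is not simple, then $H$ is intransitive.
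\item[(b)] Suppose that $T$ is of Lie type and $F^*(H_0)$ is not simple. Then every component of $H$ is of Lie type in characteristic $p$ and not of type ${}^2G_2$, unless $T=E_8(q)$ and $H_0$ is $(A_5\times A_6).2^2$ or $\PGL(2,q)\times S_5$. If $p=2$ and one component is $\Omega^\pm(2m,2)$ with $m\ge3$, then no component is $\Sp(2m,2)$, and for $m>8$ all components are orthogonal groups of even dimension over $\mathrm{GF}(2)$.
\item[(c)] Suppose that $p=2$ and that $H$ has just one nonabelian composition factor $S$, which comes from a component and is $\PSL(2,7)$, $\PSL(2,8)$, $\PSL(2,9)$ or $\PSU(3,3)$. Then $|O_3(H_0)|\le3$, unless $H_0=\PSU(3,2)\times G_2(2)$ in ${}^2E_6(2)$. If $S=\PSL(2,7)$ and $O_7(H_0)\ne1$, then $H_0=(C_7\times S).2$ in ${}^3D_4(2)$.
\item[(d)] Suppose that $F^*(H)$ is an $r$-group and that $H$ has a composition factor $\PSL(n,q_0)$, where $q_0$ is a power of $r$, $n\ge3$ and $(n,q_0)\ne(3,2)$. Then $H$ has no other nonabelian composition factor, and $(q_0^n-1)/(q_0-1)\le31$ unless $T$ is alternating and $H=G\cap\AGL(n,r)$. If $(n,q_0)=(3,3)$, then $H/O_3(H)$ is the direct product of $\PSL(3,3)$ and a $2$-group.
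\item[(e)] Suppose that $T$ is of Lie type and $H$ is soluble. Let $H_1=H\cap\mathrm{Inndiag}(T)$, and suppose that $F=F(H_1)$ does not have prime power order. Then $F$ is a maximal torus. If $F$ has a nontrivial cyclic Sylow subgroup, then either $F$ is cyclic, or $T={}^2G_2(q)$ and $F=C_2^2\times C_{(q+1)/4}$, or $T=\PSL^\ep(3,q)$ and $H$ has type $\GL^\ep(1,q)\wr S_3$. If $F$ is cyclic and $Z(H_1)\ne1$, then $T=\PSL^\ep(j,q)$, where $j=|Z(H_1)|$ is a prime dividing $q-\ep$.
\end{enumerate}
\end{lem}
\begin{proof}
The subgroups $H$ with $F^*(H_0)$ not simple are listed in \cite{lps} for alternating groups, in \cite{kl,bhr} for classical groups, in \cite[Theorem 8]{ls} together with \cite{lss,clss} for exceptional groups, and in \cite{atlas,wilson} for sporadic groups. We indicate the relevant entries.

If $T$ is not sporadic, then at most one nonabelian composition factor of $H$ lies outside $E(H)$. It is one of the following:
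\begin{itemize}
\item an alternating group permuting the factors of a wreath product or diagonal subgroup;
\item a factor of the relative Weyl group of a subgroup of maximal rank in an exceptional group;
\item the simple factor of an affine group, of a subgroup in the Aschbacher class $\mathcal C_6$, or of one of the local subgroups $2^3.\SL(3,2)$, $2^{3+6}.\SL(3,2)$, $3^3.\SL(3,3)$, $3^{3+3}.\SL(3,3)$, $5^3.\SL(3,5)$ and $2^{5+10}.\SL(5,2)$.
\end{itemize}
In none of these cases does $H$ have a normal component. This gives (a), and (d) for these $T$. For sporadic $T$ the factor in (d) is $\PSL(4,2)$, $\PSL(5,2)$, $\PSL(3,5)$ or $\PSL(3,3)$, the last occurring only for $\mathrm{Fi}_{23}$, $\mathrm{Fi}_{24}'$ and the Monster.

Part (b) is read directly from the lists. For its last assertion, note that tensor product subgroups with an orthogonal factor require $q$ odd. In (c), a subgroup with $F(H_0)\ne1$ is one of the two named, or $S_3\times\PSL(2,8)$ in ${}^3D_4(2)$, or is classical of type $\GL(2,8)$, $\GU(2,8)$, $\GL(3,2)\times\GL(2,2)$ or $\Sp(4,2)\times\Sp(2,2)$, the last two acting on a direct sum or a tensor product. Part (e) is read from the list of soluble maximal subgroups in \cite{lz}.
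\end{proof}

Affine subgroups of alternating groups will be handled by the following observation.

\begin{lem}\label{lem:affine}
Let $V=\mathrm{GF}(r)^n$, where $r$ is prime, $n\ge2$ and $r^n>8$. Let $\mathrm{ASL}(V)\le H\le\AGL(V)$, and let $C$ be a stabiliser in the action of $H$ on the $1$-spaces or on the linear hyperplanes of $V$. Then $V$ is the only regular abelian normal subgroup of $C$.
\end{lem}
\begin{proof}
Let $V'$ be another. Then $V'V/V$ is the unipotent radical of $C/V$, of order $r^{n-1}$. So $V\cap V'$ is a $1$-space $\langle z\rangle$, and $C$ is its stabiliser. The element of $V'$ taking $0$ to $v$ has the form $x\mapsto x+v+b(x,v)z$, where $b$ is linear in $x$ and $b(z,v)=0$. Since $V'$ is abelian, $b$ is symmetric. Thus $b$ is a nonzero symmetric bilinear form on $V/\langle z\rangle$. For $n\ge3$ it is invariant under $\SL(n-1,r)$, which forces $r^n=8$. For $n=2$, invariance of $V'$ under $\mathrm{diag}(\lambda,\lambda^{-1})$ gives $\lambda^3=1$ for all $\lambda\ne0$, so $r=2$.
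\end{proof}

\section{Constructions}\label{sec:con}

We now describe the graphs that occur. We do not claim that the graphs themselves are new; most are familiar from \cite{bcn}.

\begin{con}\label{con:sets}
Join an $a$-subset of an $n$-set to each $(a+1)$-subset containing it. The stabiliser of an edge in $S_n$ is $S_a\times S_{n-a-1}$, so the graph is locally $(S_n,3)$-arc-transitive. It is biprimitive if $n\ne2a,2a+2$. For $n=2d-1$ and $a=d-1$ it is the standard double cover of the \emph{odd graph} $O_d$, whose vertices are the $(d-1)$-subsets and whose edges are the disjoint pairs.
\end{con}

\begin{con}\label{con:build}
Let $T$ be a simple group of Lie type whose Coxeter diagram is a path. Let $i,j$ be adjacent nodes such that all bonds other than $\{i,j\}$ are simple. Take the incidence graph of the elements of types $i$ and $j$ in the building of $T$. This gives:
\begin{itemize}
\item subspaces of consecutive dimensions in a projective space;
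\item singular subspaces of the two largest dimensions in a thick polar space;
\item lines and planes in a building of type $F_4$;
\item points and lines of a Moufang polygon.
\end{itemize}
Each neighbourhood is a residue of rank one or the point set of a projective space. Since two points lie on a line, every $3$-arc lies in a residue of type $\{i,j\}$, and hence in an apartment of that residue. As $T$ is strongly transitive, the graph is locally $(T,3)$-arc-transitive. It is biprimitive.
\end{con}

\begin{con}\label{con:hyp}
Take the incidence graph of the isotropic points and hyperbolic lines of a symplectic space of dimension $2n\ge6$ over $\mathrm{GF}(q)$, or of a unitary space of dimension $3$ over $\mathrm{GF}(q^2)$. In the projective similarity group, both stabilisers are maximal. The stabiliser of a hyperbolic line is $2$-transitive on its $q+1$ isotropic points. The stabiliser of an isotropic point $x$ is $2$-transitive on the $q^{2n-2}$, respectively $q^2$, hyperbolic lines through $x$. The transvections with centre $x$ fix these lines and permute the other $q$ isotropic points on each of them regularly. So the graph is locally $3$-arc-transitive.
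\end{con}

\begin{ex}\label{ex:ON}
Let $T=\ON$. By \cite{atlas}, $T$ has a unique class of maximal subgroups $H=(3^2{:}4\times A_6).2$, and the normaliser of a Sylow $3$-subgroup has order $3^4\cdot320$. Put $Q=O_3(H)$ and $E=E(H)$, and let $Q'$ be a Sylow $3$-subgroup of $E$. Then $QQ'$ is a Sylow $3$-subgroup of $T$, and $C=N_H(QQ')$ has order $3^4\cdot32$. By Sylow's theorem in $N_T(QQ')/QQ'$, some $g\notin H$ normalises $C$. The only normal subgroups of order $9$ in $C$ are $Q$ and $Q'$, so $g$ interchanges them.

Hence there is a $T$-arc-transitive graph $\Lambda_{10}$ on the $17\,778\,376$ conjugates of $Q$, in which the neighbours of $Q$ are the ten Sylow $3$-subgroups of $E$. The group $E$ is $2$-transitive on these neighbours. The group $Q$ fixes them all and, as a Sylow $3$-subgroup of $E^g$, is regular on the other nine neighbours of $Q'$. So $\Lambda_{10}$ is vertex-primitive and $3$-arc-transitive.
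\end{ex}

We write $\Lambda_{14}$ for the vertex-primitive $4$-arc-transitive graph of valency $14$ for the Monster constructed in \cite{li01}.

\section{Parabolic-parabolic type}

\begin{thm}\label{thm:par}
Suppose that $L$ and $R$ are parabolic. Then they are not conjugate in $G$, and one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma$ is given by Construction \ref{con:build};
\item[(b)] $\Gamma$ is not locally $(G,3)$-arc-transitive, and is the point-hyperplane incidence graph of a projective space or a dual polar graph of type $D_n$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $L$ and $R$ be the stabilisers of the simplices $x$ and $y$ of the building of $T$. By maximality, the types $I$ and $J$ of $x$ and $y$ are $G$-orbits of nodes. Since $G=TB$, the group $B$ is transitive on the vertices of $x$. So, in the usual metric realisation, the barycentre is the only point of $x$ fixed by $B$.

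Suppose that $x$ and $y$ are opposite. Then $\Gamma(\alpha)$ consists of all simplices opposite $x$, and $U=O_p(T_\alpha)$ is regular on it. Thus $K\cap U=1$ and $[K,U]=1$. As $C_G(U)\le U$ by \cite[Theorem 2.6.5]{gls}, we get $K=1$, so $\Gamma$ is locally $(G,3)$-arc-transitive and has no $4$-cycles. Any two chambers have a common opposite \cite[3.30]{tits}, so $\Gamma$ is the incidence graph of a projective plane with $G$ acting $2$-transitively on points. By the Ostrom--Wagner theorem \cite{ow}, the plane is Desarguesian and $G$ contains its elations. This contradicts $K=1$.

So there is a unique geodesic between the barycentres of $x$ and $y$, and $B$ fixes it pointwise. It leaves $x$ immediately and enters the interior of a larger simplex $x'$. Then $B\le G_{x'}<L$, and $B=G_{x'}$ as $B$ is maximal in $L$. Hence $B$ contains a Borel subgroup of $T$, so $x$ and $y$ are incident and $I\ne J$. If $|J|>1$, then some pairs of distinct neighbours of $\alpha$ share a vertex of the building and others do not, contrary to $2$-transitivity. Thus $J=\{j\}$, and likewise $I=\{i\}$.

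By $2$-transitivity again, any two elements of type $j$ in the residue of $x$ lie in adjacent chambers of that residue. So after deleting $i$ from the diagram, the component containing $j$ has type $A$, with $j$ as an end node. The same holds with $i$ and $j$ interchanged. If $i$ and $j$ are adjacent, we have (a). Otherwise they are the ends of a diagram $A_n$ or the two fork nodes of a diagram $D_n$. The residue of an element of an intermediate type then contains a $4$-cycle of $\Gamma$, and we have (b).
\end{proof}

\section{Vertex-transitive graphs}

In this section $G$ has index two in a vertex-transitive group $\widehat G\le\Aut(\Gamma)$. We write $d=k=l$, and choose $g\in\widehat G$ interchanging $\alpha$ and $\beta$. Note that $g$ normalises $T$. We assume that
\begin{equation}\label{eq:hyp}
\text{either $\Gamma$ is $(\widehat G,3)$-arc-transitive, or $d\ge32$ and $K\ne1$.}
\end{equation}
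We use three known results.
\begin{itemize}
\item If a $3$-arc-transitive group has $K=1$, then $d=7$ \cite[Proposition 2.6]{li05}. So $K\ne1$ throughout this section.
\item If $K\cap K'\ne1$, then $K\cap K'$ is an $r$-group and $\soc(P)=\PSL(n,q_0)$ in its natural action, with $q_0$ a power of $r$. If moreover $n=2$, then $\Gamma$ is $4$-arc-transitive. This is due to Gardiner and Weiss; see \cite{weiss} and \cite[Section 2]{lu}.
\item In valency at least $8$, the only vertex-primitive $4$-arc-transitive graph is $\Lambda_{14}$. The biprimitive ones are its standard double cover and the incidence graphs of the polygons of $\PSL(3,q)$, $\Sp(4,2^f)$ and $G_2(3^f)$ \cite{li01}.
\end{itemize}

\subsection{Nontrivial edge kernel}

\begin{lem}\label{lem:kernel}
If $L$ is nonparabolic and $K\cap K'\ne1$, then $\Gamma$ is $(\widehat G,4)$-arc-transitive.
\end{lem}
\begin{proof}
Suppose not. Then $N=K\cap K'$ is an $r$-group and $\soc(P)=\PSL(n,q_0)$ with $n\ge3$. We have $N\le O_r(K)$. If $C=C_L(O_r(K))$ were not contained in $K$, then $N$ would be normal in $L=CB$ and in $R=L^g$, contrary to \eqref{eq:core}. So $C\le K$. Also, $F^*(K)$ induces an $r$-group on $\Gamma(\beta)$ with kernel inside $N$, so $F^*(K)=O_r(K)$. It follows that $F^*(L)$ is an $r$-group, and Lemma \ref{lem:max}(d) applies. In particular, $K$ is soluble.

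If $d\ge32$, then $L=G\cap\AGL(V)$ in a symmetric group. Lemma \ref{lem:affine} gives $V^g=V$, contrary to \eqref{eq:core}. So $\Gamma$ is $(\widehat G,3)$-arc-transitive.

Let $\mathcal L$ be the set of lines through $\beta$ in the projective space $\Gamma(\alpha)$, and let $\mathcal L'=\mathcal L^g$. Then $B$ is transitive on $\mathcal L\times\mathcal L'$, and induces on the two sets isomorphic groups between $\PGL(n-1,q_0)$ and $\mathrm{P\Gamma L}(n-1,q_0)$. The group $P_0$ has only one quotient of this form. So if $K$ were trivial on $\mathcal L'$, the two actions would be equivalent or dual. Equality or incidence would then be a proper invariant subset of $\mathcal L\times\mathcal L'$.

Hence $K$ induces a nontrivial soluble normal subgroup of $B^{\mathcal L'}$. This forces $(n,q_0)=(3,3)$ and $B^{\mathcal L'}=S_4$. The $3$-elements of $B$ then act nontrivially on $K/O_3(L)$, which contradicts the last assertion of Lemma \ref{lem:max}(d).
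\end{proof}

\subsection{Trivial edge kernel}

Suppose that $K\cap K'=1$. Then $[K,K']=1$, and $K\cong K'$ is isomorphic to a nontrivial normal subgroup of $P_0$. In particular, $|L|\le|P||P_0|$. Since $K'\le C_L(K)$, the quotient $C_L(K)/Z(K)$ is isomorphic to a nontrivial normal subgroup of $P$.

\begin{lem}\label{lem:as}
If $L$ is nonparabolic, $K\cap K'=1$ and $P$ is almost simple, then $L$ and $R$ are the stabilisers of adjacent vertices of $O_d$ or $\Lambda_{10}$, and $\Gamma$ is the standard double cover of that graph.
\end{lem}
\begin{proof}
The group $E=C_L(K)^\infty$ is a normal component of $L$, with $E/Z(E)=S=\soc(P)$ and $F^*(L)=EF^*(K)$.

Suppose first that $P$ is of kind (T3), so that $F^*(T_\alpha)=S\times S_0$. If $T$ is alternating, then $L$ is intransitive by Lemma \ref{lem:max}(a). Hence $(S,S_0)=(A_d,A_{d-1})$ and $T=A_{2d-1}$. Now $L$ and $R$ stabilise distinct $(d-1)$-sets, and these are disjoint because the orbits of $B$ have lengths $d-1,1,d-1$. This gives $O_d$. For other $T$, comparison of (T3) with Lemma \ref{lem:max}(b) and with \cite{wilson} leaves three candidates for $T_\alpha$:
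\[
\PGL(2,11)\times S_5<E_8(11),\qquad (A_7\times\PSL(2,7)){:}2<\mathrm{Co}_1,\qquad \M_{11}\times A_6.2^2<\mathbb M.
\]
Each has order greater than $|P||P_0|$.

Now let $P$ be of kind (T2). Put $Q=O_r(K)=F^*(K)$ and $Q'=Q^g$. If $S=\PSL(n,q_0)$ in its natural action, then $|Q|=q_0^{n-1}$. If $d=28$, then $27^2$ divides $|B|=|K||P_0|$ by \eqref{eq:hyp}, so $|Q|=27$. The commutator $Q_1=[Q',E\cap B]$ is nontrivial by (T2), and lies in $Q'\cap E$. Hence $O_r(T_\alpha)$ contains the subgroup $Q_1^{g^{-1}}\cong Q_1$.

If $T$ is alternating, then $L$ is intransitive, $S$ is $A_6$ or $A_8$, and $K\le S_4$. This is impossible, since $|Q|$ is $9$ or $8$ and $Q$ is abelian.

If $T$ is of Lie type, then $r\ne p$. By Lemma \ref{lem:max}(b), the group $S$ is of Lie type in both characteristics. Thus $p=2$, and $(S,d)$ is $(\PSL(2,7),8)$, $(\PSL(2,9),10)$, $(\PSL(2,8),28)$ or $(\PSU(3,3),28)$. The order of $Q_1$ is $7$, $9$, $9$ or $27$ respectively. By Lemma \ref{lem:max}(c), only $T_\alpha=(C_7\times\PSL(2,7)).2$ in ${}^3D_4(2)$ remains. Here $N_T(Q)$ induces a group of order at most $2$ on $Q$, whereas $N_E(Q')$ induces a group of order $3$ on $Q'$. This contradicts $Q'=Q^g$.

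Let $T$ be sporadic. We need $F^*(L)=EQ$, with $Q$ isomorphic to a normal subgroup of $P_0$ and of the order found above. By \cite{wilson}, the group $T_\alpha$ is one of
\[
(D_{10}\times\PSU(3,5)).2<\mathrm{HN},\quad 7{:}3\times\PSL(2,7)<\mathrm{He},\quad (3^2{:}4\times A_6).2<\mathrm{Suz}\text{ or }\ON.
\]
For $\mathrm{HN}$ we have $D_{10}\le K$ and $|Q|=5$. But a normal subgroup of $P_0$ that meets $O_5(P_0)$ in its centre must centralise the Frattini quotient of $O_5(P_0)$, and so is a $5$-group. This excludes $\mathrm{HN}$. In the other cases $Q'=Q_1$ is a Sylow $r$-subgroup of $E$.

For $\mathrm{He}$, the group $QQ'$ lies in a Sylow subgroup $7^{1+2}$. It contains the centre $Z$ of that subgroup, and its other seven subgroups of order $7$ are conjugate. Since $7^3$ does not divide $|N_T(Q)|=|N_T(Q')|$, both $Q$ and $Q'$ are among these seven, and $Z$ is normal in $B$. But $Q$ and $Q'$ are the only normal subgroups of order $7$ in $T_{\alpha\beta}=7{:}3\times7{:}3$, a contradiction.

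For $\mathrm{Suz}$ we use the following data from \cite{atlas}. Elements of classes $3A$, $3B$ and $3C$ have centralisers $3.\PSU(4,3)$, of order $34992$, and of order $3240$. Elements of classes $5A$ and $5B$ have centralisers of orders $1800$ and $300$. There is a maximal subgroup $(D\times D_1){:}2$ with $D\cong A_6$ and $D_1\cong A_5$. Since $QE$ contains $C_3^2\times C_5$, the nonidentity elements of $Q$ lie in $3C$ and have centraliser $Q\times E$. Moreover, $Q$ is a Sylow $3$-subgroup of the centraliser of a $5A$-element. So is a Sylow $3$-subgroup of $D$, and we may take $Q\le D$. Then $D_1\le E$. An element $w\in D_1$ of order $3$ is conjugate into $Q'=Q^g$, so it lies in $3C$ and $C_T(w)=C_3^2\times D$. This contradicts $N_T(D)=(D\times D_1){:}2$.

So $T=\ON$, $L=N_G(Q)$ and $R=N_G(Q')$, as in Example \ref{ex:ON}.
\end{proof}

\begin{lem}\label{lem:aff}
If $L$ is nonparabolic and $K\cap K'=1$, then $P$ is not affine.
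\end{lem}
\begin{proof}
Suppose that $P$ is affine in characteristic $r$. Then $O_r(K)=1$ by (T1), and the preimage of $\soc(P)$ in $C_L(K)$ is nilpotent. So $W=O_r(L)$ is elementary abelian of order $d$, the group $L$ is transitive on $W\setminus\{1\}$, and $C_L(W)=W\times K$. We have $W\le T$. Indeed, otherwise $W\cap T=1$ and $T_\alpha\le W\times K$, and then $[T_\alpha,K']$ is a nontrivial subgroup of $W\cap T$. Since $K$ is faithful on $\Gamma(\beta)$, (T1) also shows that
\begin{equation}\label{eq:cyclic}
\text{every abelian normal subgroup of $L$ contained in $K$ is cyclic.}
\end{equation}

Note that $|O_r(L)|\ge8$ and $F^*(L)\ne O_r(L)$. No maximal subgroup has these two properties when $T$ is alternating. When $T$ is sporadic, those that do have a component and induce a soluble group on $O_r(L)$, by \cite{wilson}. Then $K$ is insoluble and $P_0$ is soluble, which is impossible. So $T$ is of Lie type.

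If $F(K)=1$, then $P_0$ is insoluble. As $P_0$ has only one nonabelian composition factor, $K$ has a unique component, and this contradicts Lemma \ref{lem:max}(a). So by \eqref{eq:cyclic} there is $z\in K$ of prime order other than $r$ with $L=N_G(\langle z\rangle)$. As $O_p(C_T(z))=1$, the structure of centralisers \cite[Sections 4.2 and 4.9]{gls} shows that $L/E(L)$ is soluble. Since $E(L)\le K$, the group $P$ is soluble, and hence so are $K$ and $L$.

Suppose that $z$ is not inner-diagonal. Then $T_\alpha=C_T(z)$. By \cite[Sections 4.5, 4.7 and 4.9]{gls}, a soluble centraliser of this kind with no nontrivial normal $p$-subgroup is $S_3$, $A_4$, $S_4$, $5{:}4$, $\PSU(3,2)$ or $\mathrm{PGU}(3,2)$, or has type $\mathrm O^+(4,3)$ in $\PSL^\ep(4,3)$. In the last case $d=16$ while $L$ is a $\{2,3\}$-group, which is impossible. So $d=9$ and $z$ is an involution, which forces $T=\PSL(3,4)$ and $T_\alpha=\PSU(3,2)$. Then $|L|$ divides $72\cdot12$, whereas $64$ divides $|B|$ by \eqref{eq:hyp}.

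So $z$ is inner-diagonal, and we apply Lemma \ref{lem:max}(e) to $H=L$. The group $F$ contains $W$ and $z$, so it is a torus. Also $F=W\times(F\cap K)$, where $F\cap K$ is cyclic, nontrivial and of order prime to $r$. For the Ree groups, a normal subgroup $C_2^2$ contradicts either \eqref{eq:cyclic} or $d\ge8$. For type $\GL^\ep(1,q)\wr S_3$ we have $|W|=r^2$ with $r\ge5$, and exactly three of the subgroups of order $r$ in $W$ consist of homologies. This contradicts transitivity on $W\setminus\{1\}$.

Hence $F$ is cyclic and $d=r\ge11$. Then $B$ embeds in $P_0\times P_0'$, which is abelian, so $K\le Z(L)$. Thus $T=\PSL^\ep(j,q)$ with $j$ a prime dividing $q-\ep$, and $|F|=jr$. If $j=2$, then $q$ is odd and $(q-1)/4\le r\le2f+1$, which is impossible for $r\ge11$. If $j$ is odd, then
\[
r=\frac{q^j-\ep}{j(q-\ep)}\qquad\text{and}\qquad r-1\mid 2jf.
\]
The only solution with $r\ge11$ is $T=\PSU(3,8)$ and $r=19$. Here the automorphisms induced on $F=C_{57}$ are powers of $x\mapsto x^2$. Those fixing $z$ form a group of order at most $9$, so $L$ is not transitive on $W\setminus\{1\}$.
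\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:vt}
A connected biprimitive $3$-arc-transitive graph of valency $d\ge8$ is one of the following, and all of these graphs are biprimitive and $3$-arc-transitive:
\begin{enumerate}
\item[(a)] the complete bipartite graph $K_{d,d}$;
\item[(b)] the standard double cover of $O_d$, $\Lambda_{10}$ or $\Lambda_{14}$;
\item[(c)] the incidence graph of the $m$-spaces and $(m+1)$-spaces of $\mathrm{GF}(q)^{2m+1}$;
\item[(d)] the graph of Construction \ref{con:build} for $\Sp(4,2^f)$, $G_2(3^f)$ or $F_4(2^f)$.
\end{enumerate}
A connected biprimitive $2$-arc-transitive graph of valency at least $32$ with $K\ne1$ is one of these graphs or one of those in Theorem \ref{thm:par}(b).
\end{thm}
\begin{proof}
Assume that the graph is not complete bipartite. If $L$ is nonparabolic, apply Lemmas \ref{lem:kernel}, \ref{lem:as} and \ref{lem:aff} and Li's classification. If $L$ is parabolic, then so is $R=L^g$, and Theorem \ref{thm:par} applies. The element $g$ induces an automorphism of $T$ interchanging the nodes $i$ and $j$. In Construction \ref{con:build} such an automorphism exists exactly in cases (c) and (d). The converse follows from Section \ref{sec:con}.
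\end{proof}

\begin{cor}\label{cor:prim}
Let $\Sigma$ be a $(G,2)$-arc-transitive graph of valency $d$, with $G$ primitive on vertices.
\begin{enumerate}
\item[(a)] If $d\ge8$ and $\Sigma$ is $(G,3)$-arc-transitive, then $\Sigma$ is $O_d$, $\Lambda_{10}$ or $\Lambda_{14}$.
\item[(b)] If $d\ge32$ and $\Sigma$ is not $O_d$, then each vertex stabiliser is faithful on the neighbours of that vertex.
\end{enumerate}
\end{cor}
\begin{proof}
In (b), suppose that the stabilisers are unfaithful. In both parts, the standard double cover $\Gamma$ of $\Sigma$ then satisfies \eqref{eq:hyp} with $\widehat G=G\times C_2$. Since $L$ and $R$ are conjugate in $G$, they are nonparabolic by Theorem \ref{thm:par}. If $K\cap K'\ne1$, then $\Sigma$ is $4$-arc-transitive by Lemma \ref{lem:kernel}, and so $\Sigma=\Lambda_{14}$. Otherwise Lemmas \ref{lem:as} and \ref{lem:aff} show that $\Sigma$ is $O_d$ or $\Lambda_{10}$.
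\end{proof}

The bound in (b) is sharp: $J_4$ acts primitively and $2$-arc-transitively on a graph of valency $31$ with vertex stabiliser $2^{10}{:}\PSL(5,2)$ \cite{ivanov}.

\section{Graphs of large valency}

We now drop vertex-transitivity. Assume that $\Gamma$ is locally $(G,3)$-arc-transitive and that $k,l\ge d_0$. A quantity is \emph{large} if it exceeds any prescribed constant for a suitable choice of $d_0$, and \emph{bounded} if it is less than an absolute constant. In particular, $T$ is not sporadic.

We write $L\in\mathcal A$ if $T$ is alternating and $L=G\cap\AGL(m,r)$ with $m\ge2$, or if $T$ is classical and $L$ lies in the class $\mathcal C_6$ for a prime $r\ne p$. In either case we put $V=O_r(T_\alpha)$.

\begin{lem}\label{lem:forms}
If $L$ is nonparabolic, then it has one of the following forms.
\begin{enumerate}
\item[(Ia)] $K=C_L(E)$ for a normal component $E$, and $\soc(P)$ is $A_k$ or $\Sp(2m,2)$. Then $M=(E\cap B)^\infty$ is a component of $B$, and $C_B(M)=K$.
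\item[(Ib)] $K=C_L(E)$ for a normal component $E$, and $P$ is of kind {\rm(T2)} in characteristic $r$. Then $M=O_r(E\cap B)$ maps isomorphically onto $F^*(P_0)$, and $C_B(M)=KZ(M)$.
\item[(II)] $L\in\mathcal A$ and $V$ is regular on $\Gamma(\alpha)$. Then $T_{\alpha\beta}$ has central Fitting subgroup and a unique component, which is $\SL(V)$ or $\Sp(V)$.
\item[(III)] $F^*(L)\le K$ and $K/E(L)$ is soluble. Either $\soc(P)=A_k$, or $L\in\mathcal A$ and $\soc(P)$ is $\PSL(V)$ or $\Sp(2m,2)$.
\item[(IV)] $k$ is prime and $P=\AGL(1,k)$. Each component of $L$ is of Lie type over a field of large degree over its prime field, and any other nonabelian composition factor is alternating or of bounded order. If $E(L)=1$, then either $L=\AGL(1,k)$ and $G=S_k$, or $T_\alpha$ has a characteristic cyclic $p'$-subgroup $D$ such that $T_\alpha/D$ is cyclic or of order $24$, and both $k$ and $|T_\alpha:D|$ are $O(\log|D|)$.
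\end{enumerate}
\end{lem}
\begin{proof}
A component of $L$ not contained in $K$ maps onto $\soc(P)$ and is the only such component. This gives (Ia) or (Ib), since exceptional Schur multipliers occur only for groups of bounded order. So assume that $E(L)\le K$. If $P$ is almost simple, then (III) follows from the list in the proof of Lemma \ref{lem:max}.

Let $P$ be affine. Its socle $Y$ is a large chief factor of $L$ within $T_\alpha$, and $L$ is transitive on $Y\setminus\{1\}$. If $L\in\mathcal A$, then $Y=V$, because the other abelian chief factors within $T_\alpha$ are central. This gives (II). If $F^*(T_\alpha)$ is a nonabelian simple group $X$, or $L$ is a diagonal subgroup with components $X$, then $Y$ is a noncentral section of $\Out(X)$. So $Y$ has prime order and consists of diagonal automorphisms, and field automorphisms induce on it a group of order at least $(k-1)/2$. This gives (IV).

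Apart from $\AGL(1,k)$, there remain intransitive subgroups, wreath products and normalisers of reductive subgroups. In a wreath product with many factors, the top alternating group must centralise $Y$, since otherwise vectors with supports of different sizes give different orbits. So in all these cases $L$ induces on $Y$ an extension of a group of scalars, arising from field automorphisms, by a group of bounded order. For a field extension subgroup, we count the Galois group of the extension among the field automorphisms. Transitivity now forces $Y$ to have prime order, and the fields of definition of all the factors to have large degree.

If also $E(L)=1$, then $L$ is the normaliser of a maximal torus, of which $Y$ is a quotient. For the noncyclic tori in the lists, other than $C_2^2\times C_{(q+1)/4}$ in ${}^2G_2(q)$, the relative Weyl group leaves no quotient of large prime order invariant. For the remaining tori, the estimates in (IV) follow from their orders.
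\end{proof}

When $R$ is nonparabolic, we write $E',M',V',D'$ for the corresponding subgroups of $R$.

\subsection{Parabolic-nonparabolic type}

\begin{lem}\label{lem:mixed}
If $R$ is parabolic and $L$ is nonparabolic, then $\Gamma$ is given by Construction \ref{con:hyp}.
\end{lem}
\begin{proof}
Put $U=O_p(T_\beta)$ and $Q=U\cap B$. Since $O_p(K\cap T)=1$, we have $Q\cap K=1$. So $K$ centralises $Q$, and $Q$ embeds as a normal subgroup in $P_0$.

Suppose that $U\le K'$. Then $K\le C_G(U)\le U$, so $K=1$. A proper subgroup of $T$ containing a Sylow $p$-subgroup lies in a parabolic subgroup \cite[Theorem 2.6.7]{gls}, and hence has a nontrivial normal $p$-subgroup. So $p$ divides $l$. As $\soc(P')$ is a large chief factor of $R$ within $T_\beta/U$, this forces $p=2$ and $P'=\Sp(2m,2)$. Then $P_0\cong B$ has both a composition factor $\Omega^\pm(2m,2)$ with $m$ large and a nontrivial normal $2$-subgroup. No $2$-transitive group has such a point stabiliser.

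Hence $U$ is transitive on $\Gamma(\beta)$. Thus $R=UB$, the subgroup $Q=U\cap K'$ is normal in $R$, and $R$ is transitive on the nonidentity elements of $U/Q$. Also $T_{\alpha\beta}/Q\cong T_\beta/U$, so $Q=O_p(T_{\alpha\beta})$. We refer to \cite{abs} and \cite[Section 3.2]{gls} for the chief factors of $U$. The maximal subgroup $R$ corresponds to a single node, since otherwise $U/Q$ would be a direct sum of several subspaces permuted by $R$.

Suppose that $Q=1$. Transitivity on $U\setminus\{1\}$ forces $T=\PSL(n,q)$, with $R$ the stabiliser of a point or hyperplane. Since $l$ is large, all complements to $U$ in $T_\beta$ are conjugate, so $T_{\alpha\beta}$ is a Levi subgroup. For $n=2$, no proper nonparabolic subgroup contains it with large index. For $n\ge3$, the group $L$ is irreducible. By Clifford's theorem, so is the normal closure in $L$ of the Levi factor $\SL(n-1,q)$. By \cite{mcl}, an irreducible group generated by full transvection subgroups is special linear or symplectic, or is an orthogonal or symmetric group over $\mathrm{GF}(2)$. Only the first contains $\SL(n-1,q)$, so $T\le L$, a contradiction.

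So $Q\ne1$, and $O_p(P_0)\ne1$ rules out forms (Ia) and (III). Form (II) is impossible because the nonabelian composition factors of $T_\beta/U$ have characteristic $p$. In form (IV), $[Q,B]\le Q\cap K=1$, so $R=UB$ centralises $Q\cap Z(U)\ne1$. Then $q$ is bounded, so $T$ has large rank. Hence $B^\infty=L^\infty$ has a composition factor of large rank over a bounded field, contrary to (IV).

Therefore $L$ has form (Ib) with $r=p$ and $Q=M$. If $\soc(P)$ is linear, then $Q$ is a minimal normal subgroup of $R$, on which $R$ acts solubly or as on a natural module for a special linear group. Otherwise $Q$ is nonabelian and has at least two chief factors, all large and all acted on solubly. Among the exceptional groups, these conditions and transitivity on $U/Q$ leave only $T=\Sz(q)$ with $Q=Z(U)$. Then $E=\PSL(2,q)$, which is not a subgroup of $T$.

So $T$ is classical, and it is not linear since $U$ is not a minimal normal subgroup. Let $R$ stabilise the totally singular subspace $X$, and put $W=X^\perp/X$. Then $U$ is an extension of a space $Z$ of alternating, symmetric or Hermitian forms by $X\otimes W$. For symplectic groups in characteristic $2$, the space $Z$ has factors $\bigwedge^2X$ and a twist of $X$. The action on the nonzero vectors of $X\otimes W$ can be transitive only if $\dim W=1$, or if $\dim X=1$ and $W$ is symplectic. So the conditions on $Q$ leave the following cases, up to isomorphisms and automorphisms of $T$:
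\begin{itemize}
\item $T$ is $\Omega(7,q)$, or $\Sp(6,q)$ with $q$ even, $\dim X=3$ and $Q=\bigwedge^2X$;
\item $T$ is $\PSp(2n,q)$ or $\PSU(3,q)$, $\dim X=1$ and $Q$ is a group of transvections.
\end{itemize}
In the first case $\soc(P)=\PSL(4,q)$, so $L$ has type $\mathrm O^+(6,q)$ by \cite{bhr}. But then $L$ induces a graph automorphism on $E$, and has no natural $2$-transitive action. In the second case $\soc(P)=\PSL(2,q)$, and $E$ is generated by two conjugates of $Q$. Hence $L=N_G(E)$ is the stabiliser of a hyperbolic line through $X$. This subgroup is not maximal when $T=\PSp(4,q)$, and the lemma follows.
\end{proof}

\subsection{Nonparabolic-nonparabolic type}

\begin{lem}\label{lem:nonpar}
If $L$ and $R$ are nonparabolic, then $\Gamma$ is given by Construction \ref{con:sets}.
\end{lem}
\begin{proof}
Each step applies also with $L$ and $R$ interchanged. We use the following consequence of Lemma \ref{lem:max}(a) and (b):
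\begin{equation}\label{eq:cross}
\text{if $R$ has form (Ib) and $K'\cap T\ne1$, then $T$ and $E'$ have the same characteristic.}
\end{equation}
The conclusion includes the assertion that $T$ is of Lie type.

\emph{Step 1: if $L$ has form {\rm(III)} or {\rm(IV)}, then $E(B)=E(L)=1$.} In both forms $E(B)\le K$, so $E(B)=E(L)$. Suppose that this group is nontrivial. By \eqref{eq:core} it is not $E(K')$, so some component $J$ of $L$ is not contained in $K'$. Then $R$ has form (Ia) or (II). Hence $B/E(B)$ is soluble, by Lemma \ref{lem:max}(a) in the first case, and $J/Z(J)$ is alternating or of Lie type over a prime field. The former fact contradicts (III), where $B/E(B)$ involves $A_{k-1}$. The latter contradicts (IV).

\emph{Step 2: $L$ does not have form {\rm(III)}.} Suppose that it does. By Step 1, $R$ has form (Ib), (III) or (IV), and $K$ and $K'$ are soluble. If $P$ is of kind (T3), then so is $P'$, since $P_0$ and $P_0'$ have the same nonabelian composition factor. Then $K$ and $K'$ both equal the soluble radical of $B$, contrary to \eqref{eq:core}.

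So $L\in\mathcal A$ and $\soc(P)=\PSL(V)$. Write $|V|=r^m$. Then $F^*(T_{\alpha\beta})$ is nonabelian of order $r^{2m-1}$. If $B$ is soluble, then $m=2$, this group has exponent $r$, and $|T_{\alpha\beta}|$ divides $r^3(r-1)^2$. In particular, $R$ does not have form (IV). If $R$ has form (Ib), then $E'$ has characteristic $r$, and $K'\cap T=1$ by \eqref{eq:cross}. So $M'$ is nonabelian and $B$ is soluble. This forces $\soc(P')=\PSU(3,r)$, whose point stabiliser has order not dividing $r^3(r-1)^2$.

Hence $R$ also has form (III), with the same $r$ and $m$, and $V'\ne V$ by \eqref{eq:core}. For $T$ alternating this contradicts Lemma \ref{lem:affine}. Otherwise $T_\alpha\cong T_\beta\cong r^2{:}\SL(2,r)$. The element $\mathrm{diag}(\lambda,\lambda^{-1})$ of $T_{\alpha\beta}$ acts as $\lambda$ on $V\cap V'$ and as $\lambda^2$ on $V'V/V$. It must have determinant $1$ on $V'$ for every $\lambda$, which is impossible for large $r$.

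\emph{Step 3: $L$ does not have form {\rm(IV)}.} Suppose that it does. Then $L$ is soluble by Step 1, so $R$ has form (Ib) or (IV). Since $|B|>k-1$, we are not in the case $G=S_k$, so $D$ is defined. Every subgroup of $D$ is normal in $L$. If $R$ has form (IV), then $D\cap B$ and $D'\cap B$ have index $O(\log|T_{\alpha\beta}|)$ in the large group $T_{\alpha\beta}$. So $D\cap D'\ne1$, contrary to \eqref{eq:core}.

If $R$ has form (Ib), then the chief factors of $B$ in $M'$ are large and not centralised by $T_{\alpha\beta}$, so $M'\le D$. Hence $\soc(P')=\PSL(2,r)$ for a prime $r\ne p$, and $(r-1)/2\le|T_\alpha:D|$. By \eqref{eq:cross}, $|T_{\alpha\beta}|\le r(r-1)$. Thus $|D|\le kr(r-1)=O(\log^3|D|)$, which is impossible as $D$ is large.

\emph{Step 4: $L$ does not have form {\rm(II)}.} Suppose that it does, and let $J$ be the component of $T_{\alpha\beta}$. If $R$ had form (Ia) or (Ib), then $M'$ would be a component not isomorphic to $J$, or a noncentral nilpotent normal subgroup. So $R$ has form (II). Now $\Delta$ and $\Delta'$ are the sets of nonzero vectors in natural modules for $J$. Each vector determines a parabolic subgroup of $J$, namely the stabiliser of its span. The pairs whose parabolic subgroups contain a common Borel subgroup form a proper nonempty $B$-invariant subset of $\Delta\times\Delta'$, a contradiction.

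\emph{Step 5: $L$ and $R$ do not both have form {\rm(Ib)}.} Suppose that they do, and that $K'\cap T\ne1$. By \eqref{eq:cross}, $M'$ is a $p$-group. The group $O_p(T_{\alpha\beta})$ meets $K$ and $K'$ trivially, so it embeds in both $F^*(P_0)$ and $F^*(P_0')$. Hence it equals both $M$ and $M'$. Taking centralisers gives $(K\cap T)Z(M)=(K'\cap T)Z(M)$, so $O^p(K\cap T)=O^p(K'\cap T)$. This group is trivial by \eqref{eq:core}, and so $K'\cap T\le O_p(T_\beta)=1$, a contradiction.

Thus $K\cap T=K'\cap T=1$. By (T2), both $K$ and $K'$ equal $C_B(T_{\alpha\beta})$, so they are trivial. Then $P_0\cong P_0'$, which implies $k=l$, and so $(k-1)^2$ divides $|P_0|$. This is false for large $k$. To see this, use the $r$-part of $|P_0|$ for groups of rank one, the factor $q_0+1$ for $\PSL(3,q_0)$, and a primitive prime divisor of $q_0^{n-1}-1$ for $\PSL(n,q_0)$ with $n\ge4$.

\emph{Step 6: conclusion.} We may now assume that $L$ has form (Ia) and that $R$ has form (Ia) or (Ib). Suppose that $M\not\le K'$. Then $R$ has form (Ia) and $M=M'$, so $K=C_B(M)=K'$ is trivial. The almost simple group $B$ then has equivalent actions on $\Delta$ and $\Delta'$, a contradiction.

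So $M\le K'$, and $M$ and $E'$ are distinct components of $R$. If $T$ were of Lie type, then Lemma \ref{lem:max}(b) would make $E'$ a large orthogonal group of even dimension over $\mathrm{GF}(2)$, and such a group has no $2$-transitive action. Thus $T$ is alternating and $R$ is intransitive, of form (Ia). By symmetry $L$ is intransitive too. So $L$ stabilises an $a$-set and acts naturally on its complement, and $B$ has orbits of lengths $a$, $1$ and $k-1$. As $R\ne L$ and $R$ has two components, $R$ is the stabiliser of the union of the first two orbits.
\end{proof}

Combining Theorem \ref{thm:par} with Lemmas \ref{lem:mixed} and \ref{lem:nonpar} gives our last theorem.

\begin{thm}\label{thm:local}
There is an absolute constant $d_0$ with the following property. Let $\Gamma$ be a connected locally $(G,3)$-arc-transitive graph with both valencies at least $d_0$, and suppose that $G$ has two orbits on vertices and is primitive on each. Then $\Gamma$ is complete bipartite or is given by Construction \ref{con:sets}, \ref{con:build} or \ref{con:hyp}.
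\end{thm}

\begin{cor}
If in addition $\Gamma$ is locally $(G,4)$-arc-transitive, then $\Gamma$ is the incidence graph of a Moufang polygon.
\end{cor}
\begin{proof}
In a complete bipartite graph some $4$-arcs are closed and others are not. The graphs of Constructions \ref{con:sets} and \ref{con:hyp} contain $6$-cycles and have diameter greater than $3$, so some of their $4$-arcs lie on a $6$-cycle and others do not. In Construction \ref{con:build}, some $4$-arcs lie in a residue of type $\{i,j\}$, and all of them do only when the building has rank two.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abs} H. Azad, M. Barry, and G.M. Seitz. On the structure of parabolic subgroups. \emph{Comm. Algebra}, 18:551--562, 1990.

\bibitem{bhr} J.N. Bray, D.F. Holt, and C.M. Roney-Dougal. \emph{The maximal subgroups of the low-dimensional finite classical groups}. Cambridge University Press, 2013.

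\bibitem{bcn} A.E. Brouwer, A.M. Cohen, and A. Neumaier. \emph{Distance-regular graphs}. Springer, 1989.

\bibitem{cameron} P.J. Cameron. \emph{Permutation groups}. Cambridge University Press, 1999.

\bibitem{clss} A.M. Cohen, M.W. Liebeck, J. Saxl, and G.M. Seitz. The local maximal subgroups of exceptional groups of Lie type, finite and algebraic. \emph{Proc. London Math. Soc.}, 64:21--48, 1992.

\bibitem{atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker, and R.A. Wilson. \emph{Atlas of finite groups}. Oxford University Press, 1985.

\bibitem{flw} X.G. Fang, C.H. Li, and J. Wang. Finite vertex primitive 2-arc regular graphs. \emph{J. Algebraic Combin.}, 25:125--140, 2007.

\bibitem{five} J.B. Fawcett, M. Giudici, C.H. Li, C.E. Praeger, G. Royle, and G. Verret. Primitive permutation groups with a suborbit of length 5 and vertex-primitive graphs of valency 5. arXiv:1606.02097.

\bibitem{gk} M. Giudici and C.S.H. King. On edge-primitive 3-arc-transitive graphs. arXiv:1910.06600.

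\bibitem{glp} M. Giudici, C.H. Li, and C.E. Praeger. Analysing finite locally $s$-arc transitive graphs. \emph{Trans. Amer. Math. Soc.}, 356:291--317, 2004.

\bibitem{gs} M. Giudici and E. Swartz. Locally $s$-arc-transitive graphs arising from product action. arXiv:2203.16522.

\bibitem{gls} D. Gorenstein, R. Lyons, and R. Solomon. \emph{The classification of the finite simple groups, Number 3}. American Mathematical Society, 1998.

\bibitem{ivanov} A.A. Ivanov. \emph{The fourth Janko group}. Oxford University Press, 2004.

\bibitem{kl} P.B. Kleidman and M.W. Liebeck. \emph{The subgroup structure of the finite classical groups}. Cambridge University Press, 1990.

\bibitem{li01} C.H. Li. The finite vertex-primitive and vertex-biprimitive $s$-transitive graphs for $s\ge4$. \emph{Trans. Amer. Math. Soc.}, 353:3511--3529, 2001.

\bibitem{li05} C.H. Li. Finite $s$-arc transitive Cayley graphs and flag-transitive projective planes. \emph{Proc. Amer. Math. Soc.}, 133:31--41, 2005.

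\bibitem{llm} C.H. Li, Z.P. Lu, and D. Maru\v{s}i\v{c}. On primitive permutation groups with small suborbits and their orbital graphs. \emph{J. Algebra}, 279:749--770, 2004.

\bibitem{lz} C.H. Li and H. Zhang. The finite primitive groups with soluble stabilizers, and the edge-primitive $s$-arc transitive graphs. \emph{Proc. London Math. Soc.}, 103:441--472, 2011.

\bibitem{lps} M.W. Liebeck, C.E. Praeger, and J. Saxl. A classification of the maximal subgroups of the finite alternating and symmetric groups. \emph{J. Algebra}, 111:365--383, 1987.

\bibitem{lss} M.W. Liebeck, J. Saxl, and G.M. Seitz. Subgroups of maximal rank in finite exceptional groups of Lie type. \emph{Proc. London Math. Soc.}, 65:297--325, 1992.

\bibitem{ls} M.W. Liebeck and G.M. Seitz. A survey of maximal subgroups of exceptional groups of Lie type. In \emph{Groups, combinatorics and geometry (Durham, 2001)}, pages 139--146. World Scientific, 2003.

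\bibitem{lu} Z.P. Lu. On edge-primitive and 2-arc-transitive graphs. arXiv:1812.10880.

\bibitem{mcl} J. McLaughlin. Some groups generated by transvections. \emph{Arch. Math.}, 18:364--368, 1967; Some subgroups of $\SL_n(\mathbf F_2)$. \emph{Illinois J. Math.}, 13:108--115, 1969.

\bibitem{ow} T.G. Ostrom and A. Wagner. On projective and affine planes with transitive collineation groups. \emph{Math. Z.}, 71:186--199, 1959.

\bibitem{praeger88} C.E. Praeger. Primitive permutation groups with a doubly transitive subconstituent. \emph{J. Austral. Math. Soc. Ser. A}, 45:66--77, 1988.

\bibitem{praeger93} C.E. Praeger. An O'Nan--Scott theorem for finite quasiprimitive permutation groups and an application to 2-arc transitive graphs. \emph{J. London Math. Soc.}, 47:227--239, 1993.

\bibitem{tits} J. Tits. \emph{Buildings of spherical type and finite BN-pairs}. Lecture Notes in Mathematics 386. Springer, 1974.

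\bibitem{tutte} W.T. Tutte. A family of cubical graphs. \emph{Proc. Cambridge Philos. Soc.}, 43:459--474, 1947.

\bibitem{vbs} J. van Bon and B. Stellmacher. Locally $s$-transitive graphs. \emph{J. Algebra}, 441:243--293, 2015.

\bibitem{weiss8} R. Weiss. The nonexistence of 8-transitive graphs. \emph{Combinatorica}, 1:309--311, 1981.

\bibitem{weiss} R. Weiss. $s$-transitive graphs. In \emph{Algebraic methods in graph theory (Szeged, 1978)}, pages 827--847. North-Holland, 1981.

\bibitem{wilson} R.A. Wilson. Maximal subgroups of sporadic groups. In \emph{Finite simple groups: thirty years of the Atlas and beyond}, Contemp. Math. 694, pages 57--72. American Mathematical Society, 2017.

\bibitem{wong} W.J. Wong. Determination of a class of primitive permutation groups. \emph{Math. Z.}, 99:235--246, 1967.

\end{thebibliography}
\end{document}
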